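# A short proof of Heinrich's functional limit theorem for scaled empirical K-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich proved a functional central limit theorem for the empirical K-function of a $B_4$-mixing point process when the range of distances grows with the window. We give a short, self-contained proof. Centring the point process splits the estimator into a linear part, which is close to a multiple of the centred point count, and a quadratic part, which is uniformly negligible. The proof gives an explicit error bound and shows that the density assumptions of the original theorem are unnecessary.

## 1. The theorem and what is new

### Setting

Let $N$ be a simple, fourth-order stationary, $B_4$-mixing point process on $\mathbb R^d$ with intensity $\lambda>0$. Thus counts in bounded sets have finite fourth moments, and for $k=2,3,4$ the factorial cumulant measures satisfy

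$$
\int\varphi\,d\gamma^{(k)}=\lambda\iint\varphi(x,x+u_1,\dots,x+u_{k-1})\,dx\,\gamma^{(k)}_{\rm red}(du),
\tag{1}
$$

where $\gamma^{(k)}_{\rm red}$ is a signed measure of finite total variation. The measure $\kappa=\lambda^2\,dz+\lambda\gamma^{(2)}_{\rm red}$ is nonnegative and is characterized by

$$
\mathbf E\sum_{x\ne y\in N}\varphi(x,y)=\iint\varphi(x,x+z)\,dx\,\kappa(dz).
\tag{2}
$$

Let $B$ be the closed unit ball of a norm $\|\cdot\|_B$, and let $b$ be the largest Euclidean length of a vector in $B$. The generalized K-function is defined by $\lambda^2K_B(t)=\kappa(tB)$.

For a compact convex window $W$ with volume $V=|W|$ and Euclidean inradius $\rho>0$, put

$$
W_z=W\cap(W-z),\qquad
\hat\lambda=\frac{N(W)}V,\qquad
\hat\kappa(A)=\sum_{x\ne y\in N\cap W}\frac{\mathbf 1_A(y-x)}{|W_{y-x}|}.
$$

Then $\hat\kappa(tB)$ is the Ohser–Stoyan estimator of $\lambda^2K_B(t)$. For a sequence of windows, indexed by $n$, and scales $s_n>0$, define

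$$
Z_n=\sqrt{V_n}\,(\hat\lambda_n-\lambda),\qquad
\Delta_n(r)=\frac{\sqrt{V_n}}{s_n^d}\,\bigl(\hat\kappa_n(s_nrB)-\kappa(s_nrB)\bigr).
$$

Finally, let $\sigma^2=\lambda\bigl(1+\gamma^{(2)}_{\rm red}(\mathbb R^d)\bigr)$ and fix $R>0$.

### Previous results

**Theorem A** (Heinrich [3, Theorems 1 and 2]). *Take increasing compact convex windows with $\rho_n\to\infty$. Let $0<\alpha<1$ and $s_n=V_n^{\alpha/d}$. Assume that $s_n/\rho_n\to0$ and $Z_n\Rightarrow Z\sim\mathcal N(0,\sigma^2)$. Then*

$$
\bigl(\Delta_n(r)\bigr)_{0\le r\le R}\ \Longrightarrow\ \bigl(2\lambda|B|\,r^dZ\bigr)_{0\le r\le R}
\tag{3}
$$

*in the sense of finite-dimensional distributions. The convergence holds in the Skorohod space $D[0,R]$ if $\kappa$ has a bounded Lebesgue density and one of the following holds:*

1. *$\alpha>1/4$;*
2. *$\gamma^{(3)}_{\rm red}$ has a bounded density, and $\gamma^{(4)}_{\rm red}$ has a density $p_4$ with $\iint\bigl(\int|p_4(x,y+z,z)|\,dz\bigr)^2dx\,dy<\infty$.*

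To my knowledge, the proof in [3] is the only one in the literature. It has four parts.

- The exact limits of three second moments are computed and seen to cancel. This uses an eleven-term cumulant expansion of the fourth-order term.
- The expansion is used again to obtain two increment bounds under the density assumptions.
- Tightness is deduced from Billingsley's fluctuation and tightness theorems, with separate parameter choices in the two cases.
- Edge effects are controlled by results of Hadwiger and Wills on convex bodies.

The later functional limit theorems of Biscio and Svane [1] and of Svane, Biscio and Waagepetersen [8] concern a fixed range of distances. They assume correlation functions with fast decay and do not contain Theorem A.

### The new result

Write $\|X\|_2=(\mathbf EX^2)^{1/2}$. Constants $C$ depend only on $d$, $B$, $\lambda$ and the total variations of $\gamma^{(2)}_{\rm red},\gamma^{(3)}_{\rm red},\gamma^{(4)}_{\rm red}$. Set

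$$
D(A)=\hat\kappa(A)-\kappa(A)-2\lambda|A|(\hat\lambda-\lambda).
$$

**Theorem 1.** *If $V\ge2$ and $1\le T\le\rho/(2db)$, then*

$$
\Bigl\|\sup_{0\le t\le T}|D(tB)|\Bigr\|_2\le\frac{C\,T^d}{\sqrt V}\left(\sqrt{\frac T\rho}+\frac{\log V}{T^{d/2}}\right).
$$

**Corollary 2.** *Suppose that $V_n\to\infty$, $s_n/\rho_n\to0$ and $s_n^d/\log^2V_n\to\infty$. Then*

$$
\Bigl\|\sup_{0\le r\le R}\bigl|\Delta_n(r)-2\lambda|B|r^dZ_n\bigr|\Bigr\|_2\longrightarrow0.
\tag{4}
$$

*If also $Z_n\Rightarrow Z$, then (3) holds in $D[0,R]$. In particular, Theorem A holds in $D[0,R]$ for every $\alpha\in(0,1)$, with no density assumption.*

*Proof.* Apply Theorem 1 with $T=Rs_n$ and multiply by $\sqrt{V_n}/s_n^d$. This gives (4). The map $z\mapsto(2\lambda|B|r^dz)_{r\le R}$ is continuous from $\mathbb R$ to $D[0,R]$, and the Skorohod distance is at most the uniform distance. So (3) follows from (4) and Slutsky's lemma. The choice $s_n^d=V_n^\alpha$ satisfies the growth condition for every $\alpha>0$. ∎

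The proof of Theorem 1 needs no limiting variance computation, no tightness criterion and no case distinction. Its tools are classical and are proved below.

- The splitting is Hoeffding's decomposition [4]. Centring pair counts in this way is also the idea behind the Landy–Szalay estimator [5].
- The variance formula for a quadratic form is standard in spectral analysis; see [2, 9].
- The maximal inequality is the dyadic argument of Rademacher [7] and Menshov [6], applied on the quantile grid familiar from the Glivenko–Cantelli theorem. As in [3], monotonicity controls the process between grid points.

## 2. Two standard tools

### Variances of linear and quadratic forms

Let $M=N-\lambda\,dx$, and write $M(g)=\int g\,dM$. We use ordinary rather than factorial cumulants, because they account for coinciding points automatically. For bounded Borel sets $A_1,\dots,A_k$ with $k\le4$, the two are related by

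$$
\operatorname{cum}\bigl(N(A_1),\dots,N(A_k)\bigr)=\sum_{\{J_1,\dots,J_j\}}\gamma^{(j)}(A_{J_1}\times\dots\times A_{J_j}).
$$

Here the sum runs over the partitions of $\{1,\dots,k\}$, $A_J=\bigcap_{i\in J}A_i$, and $\gamma^{(1)}=\lambda\,dx$. To check this, put $1+h=\exp\sum_it_i\mathbf 1_{A_i}$ in the defining expansion

$$
\log\mathbf E\prod_{x\in N}(1+h(x))=\sum_{j\ge1}\frac1{j!}\int h^{\otimes j}\,d\gamma^{(j)},
$$

read as a formal series up to degree four, and compare coefficients of $t_1\cdots t_k$.

Each summand is the image of some $\gamma^{(j)}$ under a map that repeats coordinates. Hence the ordinary cumulant measure of order $k$ again has the form (1), with a *finite* signed measure $\Gamma_k$ in place of $\lambda\gamma^{(k)}_{\rm red}$. Write $|\Gamma_k|$ for its variation measure and put $\beta=|\Gamma_2|(\mathbb R^d)$.

For bounded $g$ with bounded support, the Cauchy–Schwarz inequality gives

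$$
\mathbf E\,M(g)^2=\iint g(x)g(x+u)\,dx\,\Gamma_2(du)\le\beta\int g^2\,dx.
\tag{5}
$$

The centred variables $X_i=M(A_i)$ satisfy

$$
\operatorname{Cov}(X_1X_2,X_3X_4)=\operatorname{cum}(X_1,X_2,X_3,X_4)+\mathbf E[X_1X_3]\,\mathbf E[X_2X_4]+\mathbf E[X_1X_4]\,\mathbf E[X_2X_3].
$$

Both sides are locally finite signed measures evaluated at $A_1\times\dots\times A_4$, so these measures agree. Integrating $f\otimes f$, where $f(x,y)$ is symmetric and bounded with bounded support, we obtain

$$
\begin{aligned}
\operatorname{Var}\iint f\,dM\,dM={}&\int f(x,x+u)\,f(x+v,x+w)\,dx\,\Gamma_4(du,dv,dw)\\
&+2\int f(x,y)\,f(x+u,y+v)\,dx\,dy\,\Gamma_2(du)\,\Gamma_2(dv).
\end{aligned}
\tag{6}
$$

### A maximal inequality

**Lemma 3.** *Let $\mu$ be a measure on $(0,T]$ of total mass $a<\infty$, let $\xi$ be a random finite signed measure on $(0,T]$, and let $Y\ge0$ be a random variable. Suppose that, for some $\eta>0$ and all intervals $I$,*

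$$
\mathbf E\,\xi(I)^2\le\eta\,\mu(I),\qquad \xi(I)\ge-Y\mu(I).
$$

*Then, for every integer $k\ge0$,*

$$
\Bigl\|\sup_{t\le T}|\xi(0,t]|\Bigr\|_2\le(k+2)\sqrt{\eta a}+2^{-k}a\,\|Y\|_2.
$$

*Proof.* Cut $(0,T]$ at $T$ and at the quantiles $\min\{t\ge0:\mu(0,t]\ge j2^{-k}a\}$, $0<j<2^k$. This gives at most $2^{k+1}$ consecutive pieces, each a single point or an open interval of $\mu$-mass at most $2^{-k}a$. Append empty pieces so that there are exactly $2^{k+1}$.

Let $S_i$ be the $\xi$-mass of the first $i$ pieces, and let $t$ lie in the $i$th piece. If that piece is a point, then $\xi(0,t]=S_i$. Otherwise the lower bound on $\xi$, applied on each side of $t$, gives

$$
S_{i-1}-2^{-k}aY\le\xi(0,t]\le S_i+2^{-k}aY.
$$

Thus $\sup_t|\xi(0,t]|\le\max_i|S_i|+2^{-k}aY$.

For $0\le l\le k+1$, group the pieces into consecutive blocks $J$ of $2^l$ pieces each, and put $G_l=(\sum_J\xi(J)^2)^{1/2}$. The blocks are disjoint intervals, so $\mathbf EG_l^2\le\eta a$. By the binary expansion of $i$, the first $i$ pieces form a disjoint union of at most one block of each size. Hence $\max_i|S_i|\le G_0+\dots+G_{k+1}$, and the claim follows. ∎

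## 3. Proof of Theorem 1

**Step 1: the window.** Put $\varepsilon=bT/\rho\le1/(2d)$. To estimate $|W_z|$ we may translate $W$ so that a largest inscribed ball is centred at $0$. Then $TB\subset\varepsilon W$. By convexity $(1-\varepsilon)W+\varepsilon W=W$, so $(1-\varepsilon)W\subset W_z$ for every $z\in TB$. Therefore

$$
|W_z|\ge(1-\varepsilon)^dV\ge(1-d\varepsilon)V\ge V/2\qquad(z\in TB).
\tag{7}
$$

**Step 2: centring.** Since $N$ is simple, neither $\hat\kappa$ nor $\kappa$ charges the origin. So let $A=-A$ be a Borel subset of $TB\setminus\{0\}$, and define

$$
f_A(x,y)=\frac{\mathbf 1_W(x)\,\mathbf 1_W(y)\,\mathbf 1_A(y-x)}{|W_{y-x}|}.
$$

This kernel is symmetric, vanishes on the diagonal, and satisfies

$$
0\le f_A\le\frac2V,\qquad\int f_A(x,x+z)\,dx=\mathbf 1_A(z).
\tag{8}
$$

We have $\hat\kappa(A)=\iint f_A\,dN\,dN$, and $\mathbf E\hat\kappa(A)=\kappa(A)$ by (2) and (8). Substitute $N=\lambda\,dx+M$ and subtract the mean. The two cross terms are equal by symmetry, so

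$$
\hat\kappa(A)-\kappa(A)=2\lambda\int_A\frac{M(W_z)}{|W_z|}\,dz+Q(A),
\tag{9}
$$

where

$$
Q(A)=\iint f_A\,dM\,dM-\mathbf E\iint f_A\,dM\,dM.
$$

Since $\hat\lambda-\lambda=M(W)/V$, this says that

$$
D(A)=2\lambda\int_AM(g_z)\,dz+Q(A),\qquad g_z=\frac{\mathbf 1_{W_z}}{|W_z|}-\frac{\mathbf 1_W}{V}.
\tag{10}
$$

**Step 3: the linear term.** Since $W_z\subset W$, (7) gives

$$
\int g_z^2\,dx=\frac1{|W_z|}-\frac1V\le\frac{2d\varepsilon}V.
$$

For all $A$ simultaneously, the integral in (10) has absolute value at most $\int_{TB}|M(g_z)|\,dz$. By Minkowski's inequality and (5),

$$
\Bigl\|\int_{TB}|M(g_z)|\,dz\Bigr\|_2\le|TB|\sqrt{\frac{2d\varepsilon\beta}V}\le\frac{C\,T^d}{\sqrt V}\sqrt{\frac T\rho}.
\tag{11}
$$

**Step 4: the quadratic term.** Define the measure

$$
\nu(A)=|A|+\kappa(A)+|\Gamma_4|(A\times\mathbb R^{2d}).
$$

Since $T\ge1$, we have $\nu(TB)\le CT^d$.

Apply (6) to $f_A$. In each of the two integrals, bound the second factor by $2/V$ and integrate the first using (8). This gives

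$$
\mathbf E\,Q(A)^2\le\frac2V\Bigl(|\Gamma_4|(A\times\mathbb R^{2d})+2\beta^2|A|\Bigr)\le\frac CV\,\nu(A).
\tag{12}
$$

Also $\hat\kappa(A)\ge0$ and $M(W_z)/|W_z|\le N(W)/|W_z|\le2\hat\lambda$. So (9) gives

$$
Q(A)\ge-\kappa(A)-4\lambda\hat\lambda|A|\ge-Y\nu(A),\qquad Y=1+4\lambda\hat\lambda.
$$

By (5), $\operatorname{Var}\hat\lambda\le\beta/V$, and hence $\|Y\|_2\le C$.

For Borel $I\subset(0,T]$, let $A_I=\{z:\|z\|_B\in I\}$. We have verified the hypotheses of Lemma 3 for $\xi(I)=Q(A_I)$, $\mu(I)=\nu(A_I)$ and $\eta=C/V$. Taking $k=\lceil\log_2V\rceil$ yields

$$
\Bigl\|\sup_{t\le T}\bigl|Q(tB\setminus\{0\})\bigr|\Bigr\|_2\le C\sqrt{\frac{T^d}V}\,\log V+C\,\frac{T^d}V\le C\sqrt{\frac{T^d}V}\,\log V.
\tag{13}
$$

The last inequality holds because $W$ contains a translate of $TB$, so $T^d/V\le1/|B|$.

Inserting (11) and (13) into (10) proves Theorem 1. ∎

The proof of Theorem A is now complete.

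## 4. Consequence for the goodness-of-fit tests

Nothing above depends on this section. We show that the limit laws of the test statistics in [3, Theorems 3–5] also follow, again without density assumptions.

**The variance estimator.** Let $w\ge0$ be even, bounded and Borel, with bounded support and $\lim_{z\to0}w(z)=w(0)=1$. Choose bandwidths $h=h_n\to\infty$ with $h/\rho\to0$ and $h^{2d}/V\to0$; we drop the index $n$. These are the conditions imposed in [3]. Put $w_h(z)=w(z/h)$ and $m_h=\int w_h\,dz=O(h^d)$. The estimator used in [3] is

$$
\hat\sigma^2=\hat\lambda+\int w_h\,d\hat\kappa-m_h\bigl(\hat\lambda^2-\hat\lambda/V\bigr).
$$

By the definition of $D$,

$$
\hat\sigma^2=\hat\lambda+\lambda\int w_h\,d\gamma^{(2)}_{\rm red}+\int w_h\,dD-m_h(\hat\lambda-\lambda)^2+\frac{m_h\hat\lambda}V.
$$

The sum of the first two terms tends to $\sigma^2$ in probability, by (5) and dominated convergence. The last two terms have $L^1$-norm $O(h^d/V)$.

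The third term equals $\int_0^{\sup w}D(\{w_h>u\})\,du$. All the sets $\{w_h>u\}$ are symmetric and lie in $TB$, with $T$ a fixed multiple of $h$. By (10)–(12), this term has $L^2$-norm $O(h^d/\sqrt V)=o(1)$. Thus $\hat\sigma^2\to\sigma^2$ in probability.

**The test statistics.** Assume the hypotheses of Corollary 2, with $Z\sim\mathcal N(0,\sigma^2)$ and, as studentization requires, $\sigma>0$. Let $p$ be a measurable seminorm on $D[0,R]$ bounded by a multiple of the supremum norm, and put $c_p=2|B|\,p(r\mapsto r^d)$. By (4),

$$
p(\Delta_n)=\lambda c_p|Z_n|+o_{\mathbf P}(1).
$$

Slutsky's lemma then gives, for $q=1,2$,

$$
\left(\frac{p(\Delta_n)}{\hat\lambda\hat\sigma}\right)^q+\left(\frac{|Z_n|}{\hat\sigma}\right)^q\ \Longrightarrow\ (c_p^q+1)\,|\mathcal N(0,1)|^q.
\tag{14}
$$

A weighted supremum norm with $q=1$, and a weighted $L^2$-norm with $q=2$, give the two statements of [3, Theorem 3]. Using $\hat\lambda^2-\hat\lambda/V$ in place of $\hat\lambda^2$, as is done there, does not affect the limit.

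For two independent copies of $N$, the approximation (4) holds for the differences $\Delta_{1,n}-\Delta_{2,n}$ and $Z_{1,n}-Z_{2,n}$, and the latter converges to $\mathcal N(0,2\sigma^2)$. So (14) holds for these differences, with denominators $(\hat\lambda_1^2\hat\sigma_1^2+\hat\lambda_2^2\hat\sigma_2^2)^{1/2}$ and $(\hat\sigma_1^2+\hat\sigma_2^2)^{1/2}$. This gives [3, Theorems 4 and 5].
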